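\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dv}{\operatorname{div}}

\title{Global weak dynamics for the infinite quantum electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a global time evolution for three-dimensional quantum jellium in infinite volume, with the exact Coulomb interaction. The initial state is any translation invariant state of fermions or bosons with finite energy per unit volume.
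\end{abstract}
\maketitle

\section{Introduction}

The energy and the free energy of the quantum electron gas have a thermodynamic limit, by a theorem of Lieb--Narnhofer \cite{LN}. Our purpose is to construct the time evolution of this infinite system, arbitrarily far from equilibrium. The result is an existence theorem: we do not prove uniqueness.

The construction of a dynamics for continuous quantum systems at positive density is an old problem, even for short range forces (see \cite{BR} and the introduction of \cite{Si1}). For fermions whose interaction has an ultraviolet cutoff, it was solved by Narnhofer--Thirring \cite{NT} and by Gebert--Nachtergaele--Reschke--Sims \cite{GNRS}; see also \cite{HLS,BN}. For bounded continuous potentials, Buchholz \cite{Bu} and Siebert \cite{Si1} found algebras of observables which are preserved by the evolution in Fock space; see \cite{Si2} for the lack of continuity in time. Recently Lemm--Lu--Singh \cite{LLS} obtained the infinite volume dynamics of one-dimensional fermions for a class of initial states. None of these works covers the Coulomb potential in $\R^3$, which is both singular and non integrable, and we know of no earlier existence result for it out of equilibrium.

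We use a compactness method based on the mean energy. This method goes back to Vishik--Fursikov \cite{VF} for homogeneous solutions of the Navier--Stokes equations and to Siegmund-Schultze \cite{SS} for classical particles. For the Coulomb force the energy bound is not enough to identify the limit. Indeed, a charge wave with small wave number $\kappa$ and amplitude $\kappa$ is locally invisible, but its electric field is of size one. A limit of solutions could thus be driven by a spurious field which is not produced by its own charges. The main point of the paper is to show that such a field cannot appear. To do so we follow the plasma oscillations of the long waves with a family of unitary operators.

We now describe the model. Identical particles of unit mass and charge move in a neutralising background of density $b>0$. They are either fermions or bosons, and they may have a spin, which is omitted from the notation. For a bounded open set $\Lambda\subset\R^3$, let $\F(\Lambda)$ be the Fock space over $L^2(\Lambda)$ and $N_\Lambda$ the number operator. A \emph{state} $\omega$ is a family of density matrices $\omega_\Lambda$ on $\F(\Lambda)$, commuting with $N_\Lambda$ and compatible under partial traces. The positions of the particles form a point process $\nu$. We write $\E$ for its expectation, $q=\nu-b\,dx$ for the charge, and $Q$ for a unit cube.

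Let $G_s(x)=(4\pi s)^{-3/2}e^{-|x|^2/4s}$, and set
\[
V_S=4\pi\int_0^S G_s\,ds ,\qquad S\geq1 .
\]
This potential has the Coulomb singularity at the origin, and it increases to $1/|x|$ as $S\to\infty$. For a cube $\Lambda$, let $T_\Lambda$ be the kinetic energy $-\frac12\sum\Delta_j$ on $\F(\Lambda)$ with Neumann conditions. Suppose that $\omega$ is translation invariant. If $\omega_\Lambda(T_\Lambda)$ is finite for all cubes, then it equals $\tau(\omega)|\Lambda|$ for a constant $\tau(\omega)$. Otherwise we put $\tau(\omega)=\infty$. We define
\begin{equation}\label{energy}
\begin{gathered}
v(\omega)=\frac12\,\E\sum_{x\in\nu\cap Q}\ \sum_{y\in\nu,\,y\neq x}V_1(x-y),\\
\En(\omega)=\tau(\omega)+v(\omega)+2\pi\int_1^\infty\E\,|G_{s/2}*q(0)|^2\,ds ,
\end{gathered}
\end{equation}
and we denote by $\mathcal S$ the set of translation invariant states with $\En(\omega)<\infty$. These states have density $b$. Up to a constant, \eqref{energy} is Ewald's formula for the energy per unit volume:
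\[
\En(\omega)-2\pi b^2-\frac b{2\sqrt\pi}
=\tau(\omega)+\lim_{S\to\infty}\frac12\Big(\E\sum_{x\in\nu\cap Q}\sum_{y\neq x}V_S(x-y)-b^2\int V_S\Big).
\]

The equation of motion is tested against smooth local observables. Take a ball $B$, an integer $k\geq0$, two functions $f,f'\in C_c^\infty(B^k)$ with the symmetry of the particles, and $\theta\in C^\infty(\R^3;[0,1])$ which vanishes near $\overline B$ and equals $1$ outside a compact set. For a cube $\Lambda$ containing this set, write $\F(\Lambda)=\F(B)\otimes\F(\Lambda\setminus \overline B)$ and denote by $Z$ the configuration of the particles outside $B$. The corresponding \emph{test observable} is
\[
A=|f\rangle\langle f'|\otimes\Theta,\qquad \Theta(Z)=\prod_{z\in Z}\theta(z).
\]
Letting $\theta$ tend to the indicator function of the complement of $\overline B$, we see that countably many test observables separate the states. The commutator $i[H,A]$ with the Hamiltonian of pair potential $V$ is the quadratic form
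\begin{equation}\label{delta}
\delta_VA=i\,\Theta(Z)\big[H_Z,|f\rangle\langle f'|\big]+|f\rangle\langle f'|\otimes i[T,\Theta],
\end{equation}
where $T$ is the kinetic energy of the particles of $Z$, and
\[
H_Z=-\frac12\sum_{i\leq k}\Delta_i+\sum_{i<j\leq k}V(x_i-x_j)+\sum_{i\leq k}\sum_{z\in Z}V(x_i-z).
\]
The background only adds a constant to $H_Z$, so it does not appear in \eqref{delta}. The generator of the Coulomb dynamics is given by
\begin{equation}\label{gen}
\omega(\delta A)=\lim_{S\to\infty}\omega(\delta_{V_S}A),\qquad
\omega(\delta_{V_S}A)=\lim_{\Lambda\uparrow\R^3}\omega_\Lambda(\delta_{V_S}A).
\end{equation}
Both limits exist for every $\omega\in\mathcal S$ (Lemma \ref{lem.gen}). We can now state the theorem.

\begin{theo}\label{main}
For every $\omega_0\in\mathcal S$ there is a family $(\omega_t)_{t\in\R}$ in $\mathcal S$, equal to $\omega_0$ at $t=0$, with the following properties. For every $\Lambda$, the map $t\mapsto\omega_{t,\Lambda}$ is continuous in trace norm. For every test observable $A$, the function $t\mapsto\omega_t(A)$ is of class $C^1$ and
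\begin{equation}\label{eq}
\frac d{dt}\,\omega_t(A)=\omega_t(\delta A),\qquad t\in\R .
\end{equation}
Finally, $\En(\omega_t)\leq\En(\omega_0)$ for all $t\in\R$.
\end{theo}

\begin{rema}
No smallness, mixing or entropy condition is required. For example, $\mathcal S$ contains all the translation and gauge invariant quasi-free Fermi states of density $b$ and finite kinetic energy density, such as two Fermi seas streaming through each other. It also contains the pure Bose condensate of density $b$. Indeed, in these states the pair density and the structure factor are bounded, and $|\xi|^{-2}$ is locally integrable in $\R^3$.
\end{rema}

The solution is a local limit of Schr\"odinger evolutions on large tori, with a screening length which tends to infinity. We do not know whether it conserves the energy. Our argument also uses that the electric current is proportional to the momentum, so it does not apply as it stands to a mixture of electrons and nuclei.

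The paper is organised in three further sections. Section \ref{S2} collects the bounds which follow from the energy. In Section \ref{S3} we introduce the finite systems and control their long waves. Theorem \ref{main} is proved in Section \ref{S4}.

\section{Estimates on homogeneous states}\label{S2}

\subsection{The screened energies}
For an integer $L$, let $\T_L=(\R/L\Z)^3$ and $d(x)=\operatorname{dist}(x,L\Z^3)$. We write $P^\per$ for the periodisation of a function $P$ on $\R^3$. A \emph{periodic state} is a density matrix $\sigma$ on $\F(\T_L)$ which commutes with the number operator and with the translations. It has restrictions $\sigma_\Lambda$ to the cubes of side less than $L$. Its configurations, extended periodically, form a stationary point process $\nu$ on $\R^3$. Thus $v(\sigma)$ is defined by \eqref{energy}, and $\tau(\sigma)$ is the kinetic energy divided by $L^3$. For $L$ large we define $\sigma(\delta_VA)$ by \eqref{delta} on the torus, with the potential $V^\per$.

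We call \emph{homogeneous} a state which is either periodic or translation invariant on $\R^3$, and we write $\rho=\E N_Q$. If $\E N_Q^2<\infty$, the charge has a spectral measure $\mu\geq0$, defined by $\E|P*q(0)|^2=\int|\widehat P|^2d\mu$ for Schwartz functions $P$. For $0\leq\eps\leq1$ we set
\begin{equation}\label{I}
\begin{gathered}
I_{\eps,S}=\int\frac{e^{-S|\xi|^2}}{\eps+|\xi|^2}\,d\mu(\xi)=\int_S^\infty e^{-\eps(s-S)}\,\E|G_{s/2}*q(0)|^2ds,\\
\En_\eps=\tau+v+2\pi I_{\eps,1},
\end{gathered}
\end{equation}
so that $\En_\eps\leq\En_0=\En$. For $\eps>0$ we shall use the potentials
\[
Y_\eps(x)=\frac{e^{-\sqrt\eps|x|}}{|x|},\qquad Y_{\eps,S}=G_S*Y_\eps=4\pi\int_S^\infty e^{-\eps(s-S)}G_s\,ds,
\]
and the probability density $m_\eps=\eps Y_\eps/4\pi$. Their Fourier transforms are
$\widehat Y_{\eps,S}=4\pi e^{-S|\xi|^2}/(\eps+|\xi|^2)$ and $\widehat m_\eps=\eps/(\eps+|\xi|^2)$. By stationarity,
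\begin{equation}\label{pair}
4\pi I_{\eps,S}=\E\sum_{x\in\nu\cap Q}\sum_{y\in\nu}Y_{\eps,S}(x-y)+\frac{4\pi}\eps\,(b^2-2b\rho).
\end{equation}
We have $|\nabla^jG_s(x)|\leq C_js^{-(3+j)/2}e^{-|x|^2/8s}$ and $\eps s+|x|^2/16s\geq\sqrt\eps|x|/2$. For $\eps S\leq1$ this gives
$|\nabla^jY_{\eps,S}(x)|\leq C_j(\sqrt S+|x|)^{-1-j}e^{-\sqrt\eps|x|/2}$. Hence
\begin{equation}\label{kernel}
|\nabla^jY^\per_{\eps,S}(x)|\leq C_j\big(\sqrt S+d(x)\big)^{-1-j}\qquad\text{if }\ \eps S\leq1\leq\eps L^2 .
\end{equation}

\subsection{Bounds on the field and on the generator}
From now on, constants may depend on $b$ and on an upper bound for $\En_\eps$. They do not depend on $\eps$, $S$ or $L$ unless this is indicated.

\begin{lemm}\label{lem.field}
Consider a homogeneous state with $\En_\eps<\infty$. Then
\[
\rho+\E N_Q^2+I_{\eps,1/2}\leq C .
\]
If $S\geq1/2$ and $P$ is a Schwartz function with $|\widehat P|\leq4\pi e^{-S|\xi|^2}/(\eps+|\xi|^2)$, then for every ball $B$
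\[
\E\sup_B|\nabla P*q|^2+S\,\E\sup_B|\nabla^2P*q|^2\leq C_B\,I_{\eps,S},
\]
where $C_B$ depends only on the radius of $B$.
\end{lemm}

\begin{proof}
Since $V_1$ is positive and bounded below on $\{|x|\leq2\}$, we have $\E N_Q(N_Q-1)\leq Cv$, and so $\E N_Q^2\leq C$. The part of $I_{\eps,1/2}$ where $|\xi|\leq1$ is at most $CI_{\eps,1}$. The remaining part is at most $\E|G_{1/4}*q(0)|^2\leq C(1+\E N_Q^2)$. The last estimate follows from the embedding $H^2(B)\subset L^\infty(B)$, from stationarity, and from the inequality $(1+S|\xi|^2)(1+|\xi|^4)e^{-S|\xi|^2}\leq C$.
\end{proof}

For a cube $\Lambda$ we put $K_\Lambda=1+T_\Lambda+N_\Lambda^2$. This operator has a compact inverse on $\F(\Lambda)$. By Lemma \ref{lem.field}, its expectation is at most $C_\Lambda$.

\begin{lemm}\label{lem.gen}
Let $A$ be a test observable, $\Lambda$ a cube containing the support of $1-\theta$, and $\omega$ a homogeneous state with $\En_\eps<\infty$.
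\begin{enumerate}
\item The operator $K_\Lambda^{-1/2}(\delta_{V_S}A)K_\Lambda^{-1/2}$ is compact on $\F(\Lambda)$.
\item The number $\omega(\delta_{V_S}A)$ is well defined, and
\[
|\omega(\delta_{V_S}A)-\omega_\Lambda(\delta_{V_S}A)|\leq C_{A,S}\Big(\int_{\R^3\setminus\Lambda}e^{-|z|}dz+e^{-L}\Big).
\]
The term $e^{-L}$ is present only in the periodic case.
\item If $P$ is a real even Schwartz function, then
\[
|\omega(\delta_{V_S+P}A)-\omega(\delta_{V_S}A)|\leq C_A\Big(\|\nabla P\|_\infty+\E\sup_B|\nabla P*q|\Big).
\]
In the periodic case $\|\nabla P\|_\infty$ is replaced by $\|\nabla P^\per\|_\infty$.
\item If $\omega\in\mathcal S$, the limit $\omega(\delta A)$ in \eqref{gen} exists.
\end{enumerate}
\end{lemm}

\begin{proof}
When $\Theta(Z)\neq0$, the points of $Z$ stay at a fixed distance from $B$. Moreover $V_S$ is locally square integrable. For fixed $Z$, the first term of \eqref{delta} therefore has norm at most $C_{A,S}(1+\sum_{z\in Z}e^{-|z|})$. Its product with $(1+N_\Lambda)^{-1/2}$ on both sides is bounded, and $(1+N_\Lambda)^{1/2}K_\Lambda^{-1/2}$ is compact.

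Let $\Psi_f(Z)$ be the partial scalar product of $\Psi\in\F(\Lambda)$ with $f$. The second term of \eqref{delta} is the form
\[
\frac i2\int\sum_j\nabla_j\Theta\cdot\big(\overline{\nabla_j\Psi_f}\,\Psi_{f'}-\overline{\Psi_f}\,\nabla_j\Psi_{f'}\big)\,dZ .
\]
Since $1-\theta$ is nonnegative with bounded second derivatives, $|\nabla\theta|^2\leq C(1-\theta)$. Hence
$\sum_j|\nabla_j\Theta|^2\leq C\sum_j(1-\theta(z_j))\prod_{i\neq j}\theta(z_i)\leq C$. Each of the two terms of the form is thus a bounded pairing of $K_\Lambda^{1/2}\Psi$ with $\Psi$. This proves (1).

A particle at $z\notin\Lambda$ changes the first term of \eqref{delta} by at most $C_{A,S}e^{-|z|}$ in norm, and it does not affect the second. On the torus, the periodic images of the $k$ particles in $B$ contribute at most $C_{A,S}e^{-L}$. This gives (2), and the same argument defines $\omega(\delta_{V_S+P}A)$.

Adding $P$ to the potential adds to $H_Z$ a function $\mathcal P(x_1,\dots,x_k;Z)$. The norm of its commutator with $|f\rangle\langle f'|$ is at most $C_A$ times its oscillation on $B^k$. If $\nu$ consists of $Z$ and of any $k$ points of $B$, then
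\[
\sup_{B^k}|\nabla_{x_i}\mathcal P|\leq\sup_B|\nabla P*\nu|+2k\|\nabla P\|_\infty ,
\]
with $P^\per$ in the last term on the torus. We take the expectation, and in the non periodic case we let $\Lambda\uparrow\R^3$. Since $\nabla P*\nu=\nabla P*q$, we obtain (3).

For (4), take $P=V_{S'}-V_S$ with $S'>S$. We have $\|\nabla P\|_\infty\leq C/S$, and Lemma \ref{lem.field} applies with $\eps=0$. The right-hand side of (3) is then at most $C_A(S^{-1}+I_{0,S}^{1/2})$, which tends to $0$ because $I_{0,1}<\infty$.
\end{proof}

\section{Uniform bounds for the finite systems}\label{S3}

For $\eps>0$ we consider on $\F(\T_L)$ the Hamiltonian
\begin{equation}\label{H}
H=-\frac12\sum_j\Delta_j+\mathcal V,\qquad \mathcal V(X)=\sum_{i<j}U_\eps^\per(x_i-x_j),\qquad U_\eps=V_1+Y_{\eps,1}.
\end{equation}
In each sector with a fixed number of particles, $H$ is self-adjoint with form domain $H^1$. By \eqref{pair}, $\En_\eps(\sigma)$ is the sum of $L^{-3}\sigma(H)$ and of an affine function of $\rho$. It is therefore conserved by the evolution $\sigma_t=e^{-itH}\sigma e^{itH}$.

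It is convenient to represent a periodic state by a single wave function. Write $\sigma=\sum_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|$, where each $\Psi_\alpha$ has a definite particle number and total momentum. We regard $\Psi=(\Psi_\alpha)$ as a Hilbert space valued function of $X\in\bigsqcup_N\T_L^N$. The law of $X$ is $|\Psi|^2dX$, and a translation of $X$ multiplies each component of $\Psi$ by a phase. In particular, for $w\geq0$ on $\T_L$,
\begin{equation}\label{onebody}
\int\sum_jw(x_j)\big(|\Psi|^2+|\nabla_j\Psi|^2\big)\,dX=(\rho+2\tau)\,\|w\|_{L^1(\T_L)} .
\end{equation}
We also define the averaged current
\[
J_S(X,y)=\frac1{|\Psi(X)|}\sum_jG_S^\per(y-x_j)\,\nabla_j\Psi(X),
\]
and we measure it with the norm
\[
\|J\|_*=\Big(\E\,\frac1{L^3}\int_{\T_L}|J(X,y)|^{4/3}dy\Big)^{3/4}.
\]
Convolutions of $J_S$ act on the variable $y$. In what follows $S$ is an integer.

\subsection{The initial data}

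\begin{lemm}\label{lem.data}
Let $\omega_0\in\mathcal S$. There are integers $L_n\geq n$ and periodic states $\sigma^n$ on $\T_{L_n}$ such that $\sigma^n_\Lambda\to\omega_{0,\Lambda}$ in trace norm for every cube $\Lambda$, and
\begin{gather}
\En_{1/n}(\sigma^n)\leq\En(\omega_0)+1/n,\label{data1}\\
\lim_{S\to\infty}\limsup_{n\to\infty}\Big(I_{1/n,S}(\sigma^n)+\|J^n_S-m_{1/n}*J^n_S\|_*\Big)=0,\label{data2}
\end{gather}
where $J^n_S$ is the averaged current of $\sigma^n$.
\end{lemm}

\begin{proof}
Let $\Lambda_L$ be the centred cube of side $L-2$. Choose $\chi\in C_c^\infty(\Lambda_L;[0,1])$, equal to $1$ on the cube of side $L-4$, with derivatives bounded independently of $L$. We localise $\omega_{0,\Lambda_L}$ by $\chi$ in the usual way (see \cite{Le}): we apply the second quantisation of the isometry $\psi\mapsto(\chi\psi,\sqrt{1-\chi^2}\,\psi)$ and trace out the second factor.

The new state agrees with $\omega_0$ where $\chi=1$. Its point process is obtained by keeping each point $x$ with probability $\chi(x)^2$. Its one-body density matrix is that of $\omega_0$ multiplied by $\chi$ on both sides. Since $\int|\nabla(\chi\psi)|^2=\int\chi^2|\nabla\psi|^2-\int\chi\Delta\chi\,|\psi|^2$, its kinetic energy is at most $\tau(\omega_0)L^3+CL^2$. We place this state on $\T_L$ and average it over the translations. The result is a periodic state $\sigma^{(L)}$.

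As $L\to\infty$, the density of $\sigma^{(L)}$ tends to $b$, and $\sigma^{(L)}_\Lambda\to\omega_{0,\Lambda}$ in trace norm. The kernels in \eqref{energy} and \eqref{pair} are positive, so deleting points decreases the pair sums. Distinct periodic copies of $\Lambda_L$ are at distance at least $2$. As $\E N_Q^2<\infty$ and the kernels decay exponentially, the pairs taken in distinct copies contribute $O_{\eps,S}(1/L)$ per unit volume. Thus, for fixed $\eps>0$ and $S$,
\begin{equation}\label{limsup}
\limsup_{L\to\infty}\En_\eps(\sigma^{(L)})\leq\En(\omega_0),\qquad
\limsup_{L\to\infty}I_{\eps,S}(\sigma^{(L)})\leq I_{0,S}(\omega_0).
\end{equation}

For the current we adapt the proof of the mean ergodic theorem by uniform convexity \cite{Bi}. Let $a_L(S)=\|J_S\|_*$ in the state $\sigma^{(L)}$. This is a nonincreasing function of $S$. By the Cauchy--Schwarz inequality in $j$ and H\"older's inequality,
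\[
a_L(1)\leq\big(\E|G_1*\nu(0)|^2\big)^{1/4}(2\tau)^{1/2}\leq C .
\]
Along a subsequence of $L$, we have $a_L(S)\to a(S)$ for every $S$. The sequence $a(S)$ decreases to a limit $a_\infty$. We choose $L_n\geq n$ in this subsequence, so large that $\sigma^n=\sigma^{(L_n)}$ satisfies \eqref{data1} and
\[
I_{1/n,S}(\sigma^n)\leq I_{0,S}(\omega_0)+\frac1n,\qquad|a_{L_n}(S)-a(S)|\leq\frac1n\qquad\text{for }S\leq2n^2 .
\]
Since $I_{0,S}(\omega_0)\to0$, this settles the first term of \eqref{data2}.

Let $S\leq n$. Both $J^n_S$ and $m_{1/n}*J^n_S$ have norm at most $a(S)+1/n$. The first moment of $m_{1/n}$ is $O(\sqrt n)$, so $\|m_{1/n}*G_{n^2}-G_{n^2}\|_{L^1}\leq Cn^{-1/2}$. Convolution with $G_{n^2}$ is a contraction, and therefore
\[
\Big\|\frac{J^n_S+m_{1/n}*J^n_S}2\Big\|_*\geq\|J^n_{S+n^2}\|_*-Cn^{-1/2}\geq a_\infty-Cn^{-1/2}.
\]
The spaces $L^{4/3}$ with values in a Hilbert space are uniformly convex, with a modulus independent of the underlying measure. Since $a(S)-a_\infty\to0$, the second term of \eqref{data2} also tends to $0$.
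\end{proof}

\subsection{Displacing the particles}
We next expand the potential energy under a slowly varying displacement. The use of the stress tensor for this purpose is familiar from classical Coulomb gases, see Lebl\'e--Serfaty \cite{LS}. For a vector field $\gamma$ on $\T_L$ we write $X+\gamma(X)=(x_j+\gamma(x_j))_j$ and $\gamma^*(x)=\sup_{|y-x|\leq2}|\gamma(y)|$. We put
\[
W=Y_{\eps,1},\qquad u=W*q .
\]

\begin{lemm}\label{lem.move}
Consider a periodic state with $\En_\eps<\infty$ and $\eps L^2\geq1$. If $\gamma$ is smooth, $\|\gamma\|_\infty\leq1$ and $\|\nabla\gamma\|_\infty\leq1/2$, then
\[
\E\Big|\mathcal V(X+\gamma(X))-\mathcal V(X)-b\int_{\T_L}\gamma\cdot\nabla u\Big|\leq C\big(\|\nabla\gamma\|_{L^1}+\|\gamma^*\|^2_{L^{3/2}}\big).
\]
\end{lemm}

\begin{proof}
We begin with the contribution of $V_1$. We have $|\nabla V_1(z)|\leq C|z|^{-2}e^{-|z|^2/8}$ and $|\gamma(x)-\gamma(y)|\leq|x-y|/2$. The interaction of two points $x,y$ thus changes by at most
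\[
C\,\frac{e^{-|x-y|^2/32}}{|x-y|}\int_0^1|\nabla\gamma|\big(x+\beta(y-x)\big)\,d\beta .
\]
By stationarity, the expected sum of these quantities is at most $C(v+\E N_Q^2)\|\nabla\gamma\|_{L^1}$.

Let $\nu'$ be the displaced configuration. The contribution of $W$ is exactly
\[
\sum_j\big(u(x_j+\gamma(x_j))-u(x_j)\big)+\frac12\iint_{\T_L^2}W^\per(x-y)\,d(\nu'-\nu)(x)\,d(\nu'-\nu)(y).
\]
By \eqref{kernel}, the double integral is bounded by $C\sum_{i,j}|\gamma(x_i)||\gamma(x_j)|(1+d(x_i-x_j))^{-3}$. We split the torus into unit cubes and use $\E N_Q^2\leq C$. The expectation is then at most
\[
C\iint\gamma^*(x)\gamma^*(y)\big(1+d(x-y)\big)^{-3}dx\,dy\leq C\|\gamma^*\|_{L^{3/2}}^2,
\]
by Young's inequality. The single sum equals $\int\gamma\cdot\nabla u\,d\nu$, up to an error bounded by $\sum_j|\gamma(x_j)|^2\sup_{B(x_j,1)}|\nabla^2u|$. By Lemma \ref{lem.field}, this error has expectation at most $C\|\gamma\|_{L^2}^2\leq C\|\gamma^*\|^2_{L^{3/2}}$.

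Since $\nu=b\,dx+q$, it remains to estimate $\int\gamma\cdot\nabla u\,dq$. Set $\tilde q=G_{1/2}*q$ and $h=Y_{\eps,1/2}*q$. Then $u=G_{1/2}*h$ and $(\eps-\Delta)h=4\pi\tilde q$. We have
\begin{multline*}
\int_{\T_L}\gamma\cdot\nabla u\,dq=\int_{\T_L}\tilde q\,\gamma\cdot\nabla h\\
+\int_{\R^3}G_{1/2}(z)\int_{\T_L}\big(\gamma(x)-\gamma(x-z)\big)\cdot\nabla h(x-z)\,dq(x)\,dz .
\end{multline*}
By Lemma \ref{lem.field}, the stationary random measure $|\nabla h(x-z)|\,d|q|(x)$ has intensity at most $C$, uniformly in $z$. Also $\|\gamma-\gamma(\cdot-z)\|_{L^1}\leq|z|\,\|\nabla\gamma\|_{L^1}$. The modulus of the last term therefore has expectation at most $C\|\nabla\gamma\|_{L^1}$. Finally, an integration by parts gives
\[
4\pi\int\tilde q\,\gamma\cdot\nabla h=\int\nabla\gamma:(\nabla h\otimes\nabla h)-\frac12\int(\dv\gamma)\big(|\nabla h|^2+\eps h^2\big),
\]
and $\E(|\nabla h|^2+\eps h^2)=16\pi^2I_{\eps,1}\leq C$ at every point. The lemma follows.
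\end{proof}

\subsection{The long waves}
Let $\sigma^n_t$ be the evolution of the state $\sigma^n$ of Lemma \ref{lem.data} under \eqref{H}, with $\eps=1/n$ and $L=L_n$. We write $\E_t^n$ for the corresponding expectation. The following statement is the heart of the proof.

\begin{prop}\label{prop.IR}
For every $t_0>0$,
\[
\lim_{S\to\infty}\ \limsup_{n\to\infty}\ \sup_{|t|\leq t_0}\E^n_t\big|\nabla Y_{1/n,S}*q(0)\big|=0 .
\]
\end{prop}

The long waves of the charge and of the current should oscillate independently of the other degrees of freedom, as in the theory of Bohm--Pines \cite{BP}. The remainders in this approximation involve the stress tensor, which the energy controls only as a quadratic form. For this reason we follow a characteristic function instead of a moment. The unitary operators below are those which represent the algebra of densities and currents \cite{Go}.

\begin{proof}
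Fix $\lambda_0>0$ and an index $a\in\{1,2,3\}$. Let $|\lambda|\leq\lambda_0$, $|t|\leq t_0$ and $S\leq n$, and put $\ell=\sqrt S$. In this proof constants may depend on $t_0$ and $\lambda_0$. We drop the index $n$.

\emph{Step 1: a linear problem.} For $s$ between $0$ and $t$, we solve on $\T_L$
\begin{equation}\label{lin}
\begin{gathered}
\partial_sg=-\nabla\varphi,\qquad\partial_s\varphi=-b\,W*\dv g,\\
g(t)=0,\qquad\varphi(t)=\lambda\,\partial_aY^\per_{\eps,S}.
\end{gathered}
\end{equation}
The operator $\Omega^2=-b\,\Delta W*$ is the convolution with $4\pi b\,(G_1-G_1*m_\eps)$, whose $L^1$ norm is at most $8\pi b$. The solution of \eqref{lin} is
\[
\varphi(s)=\cos\big((t-s)\Omega\big)\varphi(t),\qquad g(s)=\frac{\sin\big((t-s)\Omega\big)}\Omega\,\nabla\varphi(t).
\]
These two operators and their time derivatives are entire series in $\Omega^2$. They are therefore convolutions with even measures of total variation at most $C$. By \eqref{kernel}, there is a positive measure $\kappa$ of mass at most $C$ such that the functions $M_j=\kappa*(\ell+d)^{-j}$ satisfy
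\begin{equation}\label{maj}
|g|+|\nabla\varphi|+|\nabla\partial_s\varphi|\leq M_3,\qquad|\nabla g|+|\nabla^2g|+|\nabla^2\varphi|\leq M_4 .
\end{equation}
We have $M_j(x+y)\leq CM_j(x)$ for $|y|\leq3$, and
\begin{equation}\label{norms}
\|M_3\|_\infty+\|M_4\|_\infty+\|M_4\|_{L^1}+\|M_3\|_{L^2}^2+\|M_3\|_{L^{3/2}}^2\leq C/\ell .
\end{equation}
We take $\ell$ so large that $M_3,M_4\leq1/4$. Then $x\mapsto x+g(x)$ is a diffeomorphism of $\T_L$. Its inverse $x\mapsto x+\tilde g(x)$ satisfies
\begin{equation}\label{inv}
|\tilde g|\leq CM_3,\qquad|\nabla\tilde g|+|g+\tilde g|\leq CM_4 ,
\end{equation}
and both $g$ and $\tilde g$ fulfil the assumptions of Lemma \ref{lem.move}.

\emph{Step 2: an almost conserved quantity.} Let
\begin{gather*}
\Phi(X)=X+g(X),\qquad \jmath=\det(1+\nabla g),\\
D(X)=\prod_j\jmath(x_j),\qquad\varphi[X]=\sum_j\varphi(x_j).
\end{gather*}
We define a unitary operator $\mathcal U(s)$ by
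\[
(\mathcal U\Psi)(X)=e^{i\varphi[X]}\,D(X)^{1/2}\,\Psi(\Phi(X)).
\]
Let $\Psi(s)=e^{-isH}\Psi(0)$ represent $\sigma_s$. Put $\Psi'=\mathcal U\Psi$ and $F(s)=\langle\Psi(s),\Psi'(s)\rangle$, the scalar product being antilinear in its first argument. We claim that
\begin{equation}\label{claim}
|F(t)-F(0)|\leq C/\ell .
\end{equation}

We compute in a sector with a fixed number of particles. All the remainders will be bounded by integrals of positive functions, which can be summed over the sectors. In a sector, $\Psi\in C(\R;H^1)\cap C^1(\R;H^{-1})$. The operators $\mathcal U$ and $\mathcal U^*$ are strongly continuous on $H^1$, and $\mathcal U$ is strongly $C^1$ from $H^1$ to $L^2$. We may thus differentiate $F$.

We have $\mathcal U\mathcal V\mathcal U^*=\mathcal V\circ\Phi$ and
\[
\mathcal D_j:=\mathcal U\nabla_j\mathcal U^*=(1+\nabla g)^{-1}\Big(\nabla_j-i\nabla\varphi-\frac12\nabla\log\jmath\Big),
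\]
where the coefficients are evaluated at $x_j$. Consequently
\begin{align*}
\frac{dF}{ds}={}&\sum_j\Big\langle\Psi,\Big(i\partial_s\varphi+\frac12\partial_s\log\jmath+\partial_sg\cdot\mathcal D_j\Big)\Psi'\Big\rangle\\
&+\frac i2\sum_j\Big(\langle\nabla_j\Psi,\nabla_j\Psi'\rangle-\langle\mathcal D_j\Psi,\mathcal D_j\Psi'\rangle\Big)
+i\big\langle\Psi,(\mathcal V-\mathcal V\circ\Phi)\Psi'\big\rangle .
\end{align*}
Set $w=M_4+M_3^2$, and call a term negligible if it is bounded by a constant times
\begin{equation}\label{neg}
\int\sum_jw(x_j)\big(|\Psi|+|\nabla_j\Psi|\big)\big(|\Psi'|+|\nabla_j\Psi'|\big)\,dX .
\end{equation}
We have $|\Psi'|+|\nabla_j\Psi'|\leq CD^{1/2}(|\Psi|+|\nabla_j\Psi|)\circ\Phi$. The Cauchy--Schwarz inequality, the change of variables $\Phi$, \eqref{onebody} and \eqref{norms} show that \eqref{neg}, summed over the sectors, is at most $C/\ell$.

By \eqref{maj}, replacing $\mathcal D_j$ by $\nabla_j-i\nabla\varphi$ produces negligible terms. The terms containing $\partial_s\log\jmath$, $|\nabla\varphi|^2$ or $\Delta\varphi$ are negligible as well. Up to such terms, an integration by parts gives
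\begin{gather*}
\langle\Psi,\partial_sg\cdot\mathcal D_j\Psi'\rangle\simeq-\langle\partial_sg\cdot\nabla_j\Psi,\Psi'\rangle,\\
\frac i2\Big(\langle\nabla_j\Psi,\nabla_j\Psi'\rangle-\langle\mathcal D_j\Psi,\mathcal D_j\Psi'\rangle\Big)\simeq-\langle\nabla\varphi\cdot\nabla_j\Psi,\Psi'\rangle .
\end{gather*}
These two contributions cancel by the first equation of \eqref{lin}. We are left with
\[
\frac{dF}{ds}\simeq-i\langle\Psi,\mathcal R\Psi'\rangle,\qquad\mathcal R(X)=\mathcal V(\Phi(X))-\mathcal V(X)-\partial_s\varphi[X].
\]
By the Cauchy--Schwarz inequality and a change of variables,
\[
\Big(\int|\mathcal R|\,|\Psi|\,|\Psi'|\,dX\Big)^2\leq\E_s|\mathcal R|\ \E_s|\mathcal R\circ\Phi^{-1}| .
\]

The second equation of \eqref{lin} gives $\partial_s\varphi[X]=b\int g\cdot\nabla u$. Lemma \ref{lem.move} with $\gamma=g$, together with \eqref{norms}, then yields $\E_s|\mathcal R|\leq C/\ell$. For the other factor we write
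\begin{align*}
\mathcal R(\Phi^{-1}X)={}&-\Big(\mathcal V(X+\tilde g(X))-\mathcal V(X)-b\int\tilde g\cdot\nabla u\Big)\\
&-b\int(g+\tilde g)\cdot\nabla u-\Big(\partial_s\varphi[X+\tilde g(X)]-\partial_s\varphi[X]\Big).
\end{align*}
The first term is estimated by Lemma \ref{lem.move} with $\gamma=\tilde g$. By \eqref{inv} and Lemma \ref{lem.field}, the modulus of the second has expectation at most $C\|M_4\|_{L^1}$. By \eqref{maj} and \eqref{inv}, that of the third has expectation at most $C\rho\|M_3\|_{L^2}^2$. Thus $\E_s|\mathcal R\circ\Phi^{-1}|\leq C/\ell$, and \eqref{claim} is proved.

\emph{Step 3: the initial time.} In this step $s=0$. For $0\leq\beta\leq1$, let $\Psi_\beta=D_\beta^{1/2}\,\Psi\circ\Phi_\beta$, where $D_\beta$ and $\Phi_\beta$ are associated with $\beta g$. Then $F(0)=\langle e^{-i\varphi[X]}\Psi,\Psi_1\rangle$, so
\begin{equation}\label{F0}
|F(0)-1|\leq\big(\E_0|\varphi[X]|^2\big)^{1/2}+\|\Psi_1-\Psi\|_{L^2}.
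\end{equation}
By Step 1 and the definition of $\mu$, we have $\E_0|\varphi[X]|^2\leq CI_{\eps,S}(\sigma_0)$.

Two vectors $p,p'$ of a Hilbert space satisfy $|p-p'|^2\leq2\big||p|p-|p'|p'\big|$, because
\[
\operatorname{Re}\big\langle|p|p-|p'|p',\,p-p'\big\rangle\geq\tfrac12(|p|+|p'|)\,|p-p'|^2 .
\]
It follows that
\[
\|\Psi_1-\Psi\|_{L^2}^2\leq4\int_0^1\!\!\int|\Psi_\beta|\,|\partial_\beta\Psi_\beta|\,dX\,d\beta .
\]
We change variables by $\Phi_\beta$. Both $\partial_\beta\log\det(1+\beta\nabla g)$ and $g\circ(\mathrm{id}+\beta g)^{-1}-g$ are bounded by $CM_4$. Hence \eqref{onebody} gives
\[
\|\Psi_1-\Psi\|_{L^2}^2\leq4\,\E_0|\mathcal J(X,0)|+\frac C\ell,\qquad
\mathcal J(X,y)=\frac1{|\Psi|}\sum_jg(x_j-y)\cdot\nabla_j\Psi .
\]
Let $R_1,R_2,R_3$ be the Riesz transforms. Then
\[
\partial_a\partial_cY_{\eps,S}=4\pi R_aR_c(G_S-m_\eps*G_S).
\]
For fixed $X$, the function $\mathcal J(X,\cdot)$ is therefore obtained from the components of $J_S-m_\eps*J_S$ by two Riesz transforms and a convolution with a measure of total variation at most $C$. The Riesz transforms are bounded on Hilbert space valued $L^{4/3}(\T_L)$ (see \cite{Gr}), and by scaling their norm does not depend on $L$. The law of $|\mathcal J(X,y)|$ does not depend on $y$. Thus
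\[
\E_0|\mathcal J(X,0)|\leq\|\mathcal J\|_*\leq C\|J_S-m_\eps*J_S\|_* .
\]

\emph{Step 4: conclusion.} Let $\zeta=\partial_aY_{\eps,S}*q(0)$. The terminal condition in \eqref{lin} gives $F(t)=\E_te^{-i\lambda\zeta}$. By \eqref{claim}, \eqref{F0} and Step 3,
\[
|\E_te^{-i\lambda\zeta}-1|\leq C\Big(S^{-1/2}+I_{\eps,S}(\sigma_0)+\|J_S-m_\eps*J_S\|_*\Big)^{1/2}
\]
for $|t|\leq t_0$ and $|\lambda|\leq\lambda_0$. By \eqref{data2}, the right-hand side tends to $0$ when we let first $n$ and then $S$ tend to infinity.

The probability that $|\zeta|\geq2/\lambda_0$ is at most $\lambda_0^{-1}\int_{-\lambda_0}^{\lambda_0}(1-\E_te^{-i\lambda\zeta})\,d\lambda$. Moreover $\E_t\zeta^2$ is bounded by Lemma \ref{lem.field}. Hence
\[
\limsup_{S\to\infty}\ \limsup_{n\to\infty}\ \sup_{|t|\leq t_0}\E_t|\zeta|\leq2/\lambda_0 .
\]
As $\lambda_0$ is arbitrary, the proposition is proved.
\end{proof}

\section{The infinite volume limit}\label{S4}

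\subsection{Local compactness}
In this subsection $\varsigma^n$ is a periodic state on $\T_{L_n}$, and $\En_{1/n}(\varsigma^n)$ is bounded.

\begin{lemm}\label{lem.comp}
A subsequence of $(\varsigma^n)$ converges in trace norm on every cube. Along any such subsequence, the limit $\omega$ belongs to $\mathcal S$ and
\[
\En(\omega)\leq\liminf\En_{1/n}(\varsigma^n),\qquad\varsigma^n(\delta_{V_S}A)\longrightarrow\omega(\delta_{V_S}A),
\]
for every $S$ and every test observable $A$.
\end{lemm}

\begin{proof}
We have $\varsigma^n_\Lambda(K_\Lambda)\leq C_\Lambda$, and $K_\Lambda^{-1}$ is compact. The density matrices $\varsigma^n_\Lambda$ therefore lie in a compact subset of the trace class, and a diagonal argument gives the subsequence. Compatibility and translation invariance pass to the limit.

The expectation of a nonnegative local operator is lower semicontinuous. This applies to $\tau$ and to $\E N_Q^2$. It applies to $v$, which is an increasing limit of such expectations. It also applies to $\E|G_{s/2}*q(0)|^2$, because the charges outside a large cube contribute little in $L^2$, uniformly in $n$ and for $\omega$. Formula \eqref{I} and Fatou's lemma now give the energy inequality.

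The operators $K_\Lambda^{1/2}\varsigma^n_\Lambda K_\Lambda^{1/2}$ are bounded in the trace class. They converge to $K_\Lambda^{1/2}\omega_\Lambda K_\Lambda^{1/2}$ when tested against compact operators. By Lemma \ref{lem.gen}(1), $\varsigma^n_\Lambda(\delta_{V_S}A)\to\omega_\Lambda(\delta_{V_S}A)$. We conclude by letting $\Lambda\uparrow\R^3$ and using Lemma \ref{lem.gen}(2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $A$ be a test observable. In each sector, $A$ and $A^*$ preserve $H^1$. For $n$ large we thus have
\begin{equation}\label{finite}
\sigma^n_t(A)=\sigma^n_0(A)+\int_0^t\sigma^n_s(\delta_{U_{1/n}}A)\,ds .
\end{equation}
By conservation of energy and \eqref{data1}, $\En_{1/n}(\sigma^n_t)\leq\En(\omega_0)+1/n$. We apply Lemma \ref{lem.gen} with $S=1$ and $P=Y_{1/n,1}$. Together with \eqref{kernel} and Lemma \ref{lem.field}, it shows that the integrand in \eqref{finite} is bounded uniformly in $n$ and $s$.

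Choose a countable family of test observables which separates the states. By Ascoli's theorem we may pass to a subsequence along which $\sigma^n_t(A)$ converges locally uniformly in $t$, for every $A$ in this family. If $t_n\to t$, all the limit points of $(\sigma^n_{t_n})$ given by Lemma \ref{lem.comp} agree on the family. They are therefore equal to one state $\omega_t\in\mathcal S$, which depends only on $t$. It follows that
\[
\sigma^n_{t,\Lambda}\longrightarrow\omega_{t,\Lambda}\ \text{ in trace norm},\qquad\sigma^n_t(\delta_{V_S}A)\longrightarrow\omega_t(\delta_{V_S}A)
\]
locally uniformly in $t$, for every test observable, and that these limits are continuous in $t$. The state at $t=0$ is $\omega_0$, and $\En(\omega_t)\leq\En(\omega_0)$.

It remains to identify the limit of the force. A comparison of Fourier transforms gives
\[
U_\eps-V_S=Y_{\eps,S}-P_{\eps,S},\qquad P_{\eps,S}=m_\eps*(V_S-V_1).
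\]
Since $\|\nabla m_\eps\|_{L^1}\leq C\sqrt\eps$, every derivative of $P_{\eps,S}$ of positive order has $L^1$ norm $O_S(\sqrt\eps)$. By the Sobolev inequality on unit cubes,
\[
\|\nabla P_{\eps,S}^\per\|_\infty+\E^n_t\sup_B|\nabla P_{\eps,S}*q|=O_S(\sqrt\eps).
\]
For $\eps=1/n$ and $S\leq n$, the bound \eqref{kernel} and Lemma \ref{lem.field} give
\[
\|\nabla Y^\per_{\eps,S}\|_\infty+\E^n_t\sup_B|\nabla Y_{\eps,S}*q|\leq\E^n_t|\nabla Y_{\eps,S}*q(0)|+C_BS^{-1/2}.
\]
Lemma \ref{lem.gen}(3) and Proposition \ref{prop.IR} therefore show that, for every $t_0>0$,
\[
r(S):=\limsup_{n\to\infty}\ \sup_{|t|\leq t_0}\big|\sigma^n_t(\delta_{U_{1/n}}A)-\sigma^n_t(\delta_{V_S}A)\big|\longrightarrow0\qquad\text{as }S\to\infty .
\]
Letting $n\to\infty$, we obtain for $|t|\leq t_0$
\begin{gather*}
|\omega_t(\delta_{V_S}A)-\omega_t(\delta_{V_{S'}}A)|\leq r(S)+r(S'),\\
\Big|\omega_t(A)-\omega_0(A)-\int_0^t\omega_s(\delta_{V_S}A)\,ds\Big|\leq t_0\,r(S).
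\end{gather*}
By the first inequality, $\omega_t(\delta_{V_S}A)$ converges to $\omega_t(\delta A)$ locally uniformly in $t$, so this limit is continuous. The second inequality then gives
\[
\omega_t(A)=\omega_0(A)+\int_0^t\omega_s(\delta A)\,ds .
\]
This is \eqref{eq}, and the theorem is proved. \qed

\end{document}
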